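# Benefit and harm for ordinal outcomes: Joint identified sets and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proportions of units that a treatment helps and harms are not identified by the marginal distributions of the potential outcomes. Sharp bounds are known for each proportion and for their difference, but these bounds do not determine which pairs of proportions are possible. We show that five explicit inequalities characterize the possible pairs. The characterization holds for any number of ordered categories and extends, boundary included, to arbitrary real-valued outcomes. It gives closed-form sharp bounds for every weighted net benefit and for the individual-level win ratio. We then allow benefit and harm to be defined by arbitrary monotone rules. This determines, up to closure, the joint range of the treatment effect distribution function at any two points. Finally, for experiments with noncompliance, we derive closed-form sharp bounds for any number of categories without assuming that there are no defiers.

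## 1. Introduction

When an outcome is ordinal, such as a disability grade or a level of education, it is natural to ask how many units a treatment helps and how many it harms. Lu, Ding and Dasgupta (2018) studied $\tau=\mathrm{pr}\{Y(1)\ge Y(0)\}$ and $\eta=\mathrm{pr}\{Y(1)>Y(0)\}$. They recommended reporting the pair, and gave closed-form sharp bounds for each coordinate. A decision, however, usually weighs benefit against harm, and the two coordinates cannot vary freely within their bounds.

Several papers address parts of this problem. Huang et al. (2017) computed bounds by linear programming. Fay et al. (2018) bounded the relative treatment effect $\tau+\eta-1$, and Lu, Zhang and Ding (2020) found its sharp bounds. For real-valued outcomes, the sharp bounds on the distribution function of $Y(1)-Y(0)$ at one point are due to Makarov (1982), Rüschendorf (1982) and Frank et al. (1987); see also Fan and Park (2010) and Zhang and Richardson (2024). Firpo and Ridder (2019) showed that these bounds are not jointly sharp at several points, and tightened them. Kim (2014) and Côté and Wang (2026) bounded the probability that the effect exceeds a threshold when no unit is harmed. Under noncompliance with possible defiers, Gabriel et al. (2024) obtained sharp symbolic bounds on $\tau$, $\eta$ and $\tau+\eta-1$ by computer, separately for each small number of categories.

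This paper makes three contributions.

1. We find the whole identified set of $(\tau,\eta)$, for ordinal and for arbitrary real-valued outcomes. The bounds of Lu et al. (2018, 2020) are six of its supporting lines.
2. We solve the same problem for any monotone definitions of benefit and harm. The one-point bounds above are projections of the resulting set, and the no-harm problem concerns one of its edges.
3. We give formulas for the three estimands of Gabriel et al. (2024) that hold for every number of categories, and extend them to weighted net benefits.

A manuscript entitled *Instrument monotonicity and the joint identification of benefit and harm with ordinal outcomes* is cited in arXiv:2612.35819. We have not seen its text and cannot assess its overlap with Sections 3.1 and 4.

Section 2 sets up the problem. Section 3 presents the joint bounds, and Section 4 treats noncompliance. Section 5 revisits two trials, and Section 6 states what remains open. All proofs are in the Appendix.

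## 2. Causal Parameters for Ordinal Outcomes

### 2.1. Potential outcomes

Write $Y_1=Y(1)$ and $Y_0=Y(0)$, with laws $\mu_1,\mu_0$ and distribution functions $F_1,F_0$. A *coupling* is a joint law with these marginals. For an outcome with categories $0,\ldots,J-1$, where $J\ge2$, let
$$p_{j+}=\mathrm{pr}(Y_1=j),\qquad p_{+j}=\mathrm{pr}(Y_0=j),\qquad \Delta_j=\mathrm{pr}(Y_1\ge j)-\mathrm{pr}(Y_0\ge j).$$

### 2.2. Benefit, harm and ties

The probabilities of benefit, harm and a tie are
$$\eta=\mathrm{pr}(Y_1>Y_0),\qquad \zeta=\mathrm{pr}(Y_1<Y_0)=1-\tau,\qquad \theta=1-\eta-\zeta=\tau-\eta .$$
The *identified set* $\mathcal S$ consists of the pairs $(\eta,\zeta)$ attained by some coupling. It is convex, because couplings can be mixed. A function of $(Y_1,Y_0)$ that is unchanged by all increasing relabelings of the real line depends only on the sign of $Y_1-Y_0$. Hence $\mathcal S$ determines the sharp bounds on the mean of every such function.

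Let $x_+=\max(x,0)$, let $V$ be the total variation distance between $\mu_1$ and $\mu_0$, and define
$$d(y)=F_1(y)-F_0(y-),\qquad e(y)=F_0(y)-F_1(y-),$$
$$\zeta_L=\sup_y\{F_1(y)-F_0(y)\},\qquad \eta_L=\sup_y\{F_0(y)-F_1(y)\}.$$
In the ordinal case these become
$$d_j=p_{j+}-\Delta_j,\quad e_j=p_{+j}+\Delta_j,\quad \zeta_L=-\min_j\Delta_j,\quad \eta_L=\max_j\Delta_j,\quad V=1-\sum_j\min(p_{j+},p_{+j}).$$
The bounds of Lu et al. (2018) are $\max_je_j\le\tau\le1-\zeta_L$ and $\eta_L\le\eta\le1-\max_jd_j$.

## 3. Sharp Joint Bounds

### 3.1. Closed-form expression of the identified set

**Proposition 1.** For an ordinal outcome, $(\eta,\zeta)\in\mathcal S$ if and only if, with $\theta=1-\eta-\zeta$,
$$\eta\ge\eta_L,\quad \zeta\ge\zeta_L,\quad \theta\le1-V,\quad \theta\ge\sum_{j=0}^{J-1}(d_j-\zeta)_+,\quad \theta\ge\sum_{j=0}^{J-1}(e_j-\eta)_+ .\tag{1}$$

The last two inequalities have a simple meaning. At least a fraction $d_j$ of the units satisfy $Y_1\le j\le Y_0$, and each of them is either harmed or tied at $j$. One harmed unit can count toward many categories, but a tied unit counts toward only one.

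**Example 1.** Let both marginals be uniform on $J$ categories. Then $\mathcal S$ is the triangle $\eta\le(J-1)\zeta$, $\zeta\le(J-1)\eta$, $\eta+\zeta\le1$. In particular, $\zeta=0$ forces $\eta=0$. The sharp bounds on $\tau$, $\eta$ and $\tau+\eta-1$, taken together, still allow $(\eta,\zeta)=(1-2/J,0)$.

For a vector $\boldsymbol d=(d_0,\ldots,d_{J-1})$ and numbers $\ell\ge0$ and $\lambda\ge1$, define
$$T_\lambda(\boldsymbol d,\ell)=\min_{s\ge\ell}\Big\{\lambda s+\sum_j(d_j-s)_+\Big\}.\tag{2}$$
Let $d_{(1)}\ge d_{(2)}\ge\cdots$ be the ordered entries of $\boldsymbol d$, with $d_{(i)}=-\infty$ for $i>J$. The function in braces is convex, with right derivative $\lambda-\#\{j:d_j>s\}$. It is therefore minimized at $s=\max\{d_{(\lceil\lambda\rceil)},\ell\}$. Consequently $T_\lambda$ is linear in $\lambda$ between consecutive integers, and for an integer $m$,
$$T_m(\boldsymbol d,\ell)=\sum_{i=1}^m\max\{d_{(i)},\ell\}.\tag{3}$$

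**Corollary 1.** For every $\omega\ge0$, the sharp upper bound on the weighted net benefit $\eta-\omega\zeta$ is $1-T_{1+\omega}(\boldsymbol d,\zeta_L)$. If $\zeta_L>0$, the sharp upper bound on the win ratio $\eta/\zeta$ is the maximum of
$$\Big\{1-s-\sum_j(d_j-s)_+\Big\}\Big/s\qquad\text{over } s\in\{\zeta_L\}\cup\{d_j:d_j>\zeta_L\}.$$

Lower bounds follow by interchanging the two arms. The weight $\omega=0$ recovers the upper bound on $\eta$. The weight $\omega=1$ gives $1-d_{(1)}-d_{(2)}$, the bound of Lu et al. (2020). Example 1 shows that every positive integer weight defines an edge of $\mathcal S$ for some pair of marginals.

### 3.2. General outcomes and general comparison rules

Now let $\mu_1,\mu_0$ be arbitrary laws on $\mathbb R$, with atomless parts $\mu_1^c,\mu_0^c$. For $s\ge\zeta_L$ and $s\ge\eta_L$, respectively, put
$$\Phi(s)=\sum_y\{d(y)-s\}_++\mu_1^c\{F_1-F_0=s\},\qquad \Psi(s)=\sum_y\{e(y)-s\}_++\mu_0^c\{F_0-F_1=s\}.$$
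Only common atoms contribute to the sums. The atomless terms vanish unless $s=\zeta_L$ or $s=\eta_L$, respectively.

**Proposition 2.** For arbitrary marginals, $(\eta,\zeta)\in\mathcal S$ if and only if
$$\eta\ge\eta_L,\quad\zeta\ge\zeta_L,\quad \theta\le1-V,\quad\theta\ge\Phi(\zeta),\quad\theta\ge\Psi(\eta).\tag{4}$$

The set need not be closed. For two uniform laws on $[0,1]$, it consists of the origin and the points with $\eta>0$, $\zeta>0$ and $\eta+\zeta\le1$.

Investigators often count only changes that exceed a margin, and the margin may depend on the control outcome. To cover this, partition $\mathbb R^2$ into Borel sets $\mathcal B$ (benefit), $\mathcal N$ (neutral) and $\mathcal H$ (harm). We require only monotonicity:

- a point $(x,y)\in\mathcal B$ stays in $\mathcal B$ when $x$ increases or $y$ decreases;
- a point $(x,y)\in\mathcal H$ stays in $\mathcal H$ when $x$ decreases or $y$ increases.

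For the rest of this subsection, $\eta,\theta,\zeta$ are the probabilities that $(Y_1,Y_0)$ lies in $\mathcal B,\mathcal N,\mathcal H$, and $\mathcal S^*$ is the set of attainable $(\eta,\zeta)$. Put $d(x,y)=F_1(x)-F_0(y-)$ and $e(x,y)=F_0(y)-F_1(x-)$. With $\sup\emptyset=0$, define
$$\zeta_L^*=\sup_{\mathcal H}d_+,\qquad \eta_L^*=\sup_{\mathcal B}e_+,\qquad V^*=\sup\{\mu_1(A)+\mu_0(B)-1:(A\times B)\cap\mathcal N=\emptyset\},$$
where $A$ and $B$ are Borel sets. Taking suprema over finite, possibly empty, lists of points $(x_k,y_k)$, define also
$$\Phi^*(s)=\sup\Big[\sum_k\{d(x_k,y_k)-s\}:\ (x_k,y_k)\notin\mathcal B,\ \ (x_k,y_{k'})\in\mathcal H\text{ for }k<k'\Big],$$
$$\Psi^*(s)=\sup\Big[\sum_k\{e(x_k,y_k)-s\}:\ (x_k,y_k)\notin\mathcal H,\ \ (x_{k'},y_k)\in\mathcal B\text{ for }k<k'\Big].$$

**Proposition 3.** For arbitrary marginals and any monotone rule, the closure of $\mathcal S^*$ is the set defined by
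$$\eta\ge\eta_L^*,\quad\zeta\ge\zeta_L^*,\quad\theta\le1-V^*,\quad\theta\ge\Phi^*(\zeta),\quad\theta\ge\Psi^*(\eta).\tag{5}$$
If the marginals have finite support, $\mathcal S^*$ itself equals this set.

For example, take $\mathcal H=\{x-y\le\delta_1\}$ and $\mathcal B=\{x-y>\delta_2\}$ with $\delta_1\le\delta_2$. Then $\zeta$ and $1-\eta$ are the values of the distribution function of $Y_1-Y_0$ at $\delta_1$ and $\delta_2$. Thus (5) gives the sharp two-point version of Makarov's bounds. Sums over chains of thresholds, of the kind in $\Phi^*(0)$, appear in the no-harm bounds of Kim (2014). Proposition 3 shows that a harm probability $\zeta$ lowers each term by exactly $\zeta$, and that no constraints beyond (5) arise.

### 3.3. Covariate adjustment

Return to the setting of Proposition 1, and suppose that the marginals are known conditionally on covariates $\boldsymbol X$. Let $\theta_L=\max_j(p_{j+}+p_{+j}-1)_+$.

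**Corollary 2.** The covariate-adjusted identified set is defined by the inequalities below, in which each expectation averages the corresponding conditional quantity over $\boldsymbol X$:
$$\eta\ge E\eta_L,\qquad\zeta\ge E\zeta_L,\qquad E\theta_L\le\theta\le1-EV,$$
$$\theta+m\zeta\ge E\,T_m(\boldsymbol d,\zeta_L),\qquad\theta+m\eta\ge E\,T_m(\boldsymbol e,\eta_L)\qquad(m=1,\ldots,J).$$

## 4. Randomized Experiments with Noncompliance

### 4.1. Setting

Let $Z$ be the binary assignment and $D$ the binary treatment received. The potential outcomes $Y_1,Y_0\in\{0,\ldots,J-1\}$ are now indexed by the treatment received, which encodes the exclusion restriction. We assume that $Z$ is independent of $\{D(1),D(0),Y_1,Y_0\}$. If there are no defiers, the compliers' marginals are identified and Proposition 1 applies to them directly. Here we allow defiers and bound the parameters of Section 2.2 for the whole population.

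The observed probabilities, assumed compatible with this model, are
$$a_j^z=\mathrm{pr}(D=1,Y=j\mid Z=z),\qquad b_j^z=\mathrm{pr}(D=0,Y=j\mid Z=z).$$
Write $|\cdot|$ for the sum of a vector's entries, and put
$$a_j=\min_za_j^z,\qquad b_j=\min_zb_j^z,\qquad\kappa=|a^1|-|b^0|=|a^0|-|b^1|.$$
For $z=0,1$, define
$$L_j^z=\sum_{k\le j}(a_k^z-a_k)-\sum_{k<j}b_k^{1-z},\qquad R_j^z=\sum_{k\ge j}(b_k^{1-z}-b_k)-\sum_{k>j}a_k^z .$$
For $j\le J-2$, let $\tilde L_j^z=L_j^z-b_j^{1-z}$ and $\tilde R_j^z=R_{j+1}^z-a_{j+1}^z$. For $u,v\ge0$, let
$$d_j^z(u,v)=\max(L_j^z+u,\ R_j^z+v),\qquad \ell^z(u,v)=\max_{j\le J-2}\max(0,\ \tilde L_j^z+u,\ \tilde R_j^z+v).$$
When the arguments are omitted, $u=v=0$.

### 4.2. Bounds for the whole population

**Proposition 4.** The following minima are taken over all populations compatible with the observed probabilities.

(a) $\min\zeta=\ell^0+\ell^1$.

(b) For real $\lambda\ge1$, $M_\lambda=\min(\theta+\lambda\zeta)$ equals the minimum of
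$$K_\lambda(u,v)=(a_0-u)+(b_{J-1}-v)+\sum_{z=0}^1T_\lambda\{\boldsymbol d^z(u,v),\ell^z(u,v)\}$$
over the rectangle $0\le u\le\min(a_0,|a|-\kappa)$, $0\le v\le\min(b_{J-1},|b|+\kappa)$.

(c) For an integer $m\ge1$, let $\rho^z=\max\{d^z_{(m)},\ell^z\}$ and
$$u^*=\min_{z,j}\{\max(d_j^z,\rho^z)-L_j^z\},\qquad v^*=\min_{z,j}\{\max(d_j^z,\rho^z)-R_j^z\}.$$
Then
$$M_m=T_m(\boldsymbol d^0,\ell^0)+T_m(\boldsymbol d^1,\ell^1)+(a_0-u^*)_++(b_{J-1}-v^*)_+ .\tag{6}$$

The sharp upper bounds on $\tau$, $\eta$ and $\tau+\eta-1$ are therefore $1-\ell^0-\ell^1$, $1-M_1$ and $1-M_2$. More generally, the sharp upper bound on $\eta-\omega\zeta$ is $1-M_{1+\omega}$. Reversing the order of the categories interchanges $\eta$ and $\zeta$, and so gives the lower bounds. For $J=2$, $\tau+\eta-1$ is the average causal effect, and $1-M_2$ is the upper bound of Balke and Pearl (1997).

## 5. Applications

We report plug-in values and ignore sampling error.

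### 5.1. A stroke trial

Mandel and Rodan (2026) tabulate a six-category outcome from a trial of intraarterial treatment. From worst to best, the counts are $(49,13,52,43,49,27)$ under treatment and $(59,32,81,44,35,16)$ under control. Here $\zeta_L=0$ and $\boldsymbol d=(0.210,0.045,0.148,0.030,0.075,0.060)$. Proposition 1 gives a piecewise linear frontier with the following vertices.

| harm $\zeta$ | 0 | 0.030 | 0.045 | 0.060 | 0.075 | 0.148 |
|---|---|---|---|---|---|---|
| largest benefit $\eta$ | 0.431 | 0.580 | 0.642 | 0.686 | 0.716 | 0.790 |

At $\zeta=0$, the bounds of Lu et al. (2018) allow $\eta=0.790$, and those of Lu et al. (2020) allow $\eta=0.641$. The sharp value is $0.431$. Thus the treatment cannot help half of the patients without harming some.

### 5.2. A sexual assault education program

In the SARE trial analyzed by Lu et al. (2018), the counts are $(23,15,48,67,121,177)$ and $(42,40,62,103,184,11)$. At $\zeta=0$ the sharp range of $\eta$ is $[0.368,0.857]$, whereas the bound on the relative treatment effect allows $0.900$.

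## 6. Concluding Remarks

Propositions 1–3 characterize the joint range of benefit and harm for two arms with known marginals. Two extensions remain open. We have no comparable formula for three or more points of the treatment effect distribution function. Under noncompliance, Proposition 4 covers all weighted net benefits, but not scores that rank a tie above, or below, both benefit and harm.

An efficiently computable analogue for arbitrarily many arms should not be expected. Index the arms by the vertices of a graph and give each a Bernoulli$(1/2)$ outcome. The sharp upper bound on the expected number of edges with unequal outcomes is then the size of a maximum cut.

## References

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. *J. Amer. Statist. Assoc.* 92, 1171–1176.

Beiglböck, M. and Schachermayer, W. (2011). Duality for Borel measurable cost functions. *Trans. Amer. Math. Soc.* 363, 4203–4224.

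Côté, B. and Wang, R. (2026). Probability of worthwhile effect of monotone-response treatments. arXiv:2607.14414.

Fan, Y. and Park, S. S. (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. *Econometric Theory* 26, 931–951.

Fay, M. P., Brittain, E. H., Shih, J. H., Follmann, D. A. and Gabriel, E. E. (2018). Causal estimands and confidence intervals associated with Wilcoxon–Mann–Whitney tests in randomized experiments. *Stat. Med.* 37, 2923–2937.

Firpo, S. and Ridder, G. (2019). Partial identification of the treatment effect distribution and its functionals. *J. Econometrics* 213, 210–234.

Frank, M. J., Nelsen, R. B. and Schweizer, B. (1987). Best-possible bounds for the distribution of a sum: a problem of Kolmogorov. *Probab. Theory Related Fields* 74, 199–211.

Gabriel, E. E., Sachs, M. C. and Jensen, A. K. (2024). Sharp symbolic nonparametric bounds for measures of benefit in observational and imperfect randomized studies with ordinal outcomes. *Biometrika* 111. arXiv:2305.10555.

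Huang, E. J., Fang, E. X., Hanley, D. F. and Rosenblum, M. (2017). Inequality in treatment benefits: Can we determine if a new treatment benefits the many or the few? *Biostatistics* 18, 308–324.

Kellerer, H. G. (1984). Duality theorems for marginal problems. *Z. Wahrsch. Verw. Gebiete* 67, 399–432.

Kim, J. H. (2014). Identifying the distribution of treatment effects under support restrictions. arXiv:1410.5885.

Kitagawa, T. (2021). The identification region of the potential outcome distributions under instrument independence. *J. Econometrics* 225, 231–253.

Lu, J., Ding, P. and Dasgupta, T. (2018). Treatment effects on ordinal outcomes: Causal estimands and sharp bounds. *J. Educ. Behav. Stat.* 43, 540–567.

Lu, J., Zhang, Y. and Ding, P. (2020). Sharp bounds on the relative treatment effect for ordinal outcomes. *Biometrics* 76, 664–669.

Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. *Theory Probab. Appl.* 26, 803–806.

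Mandel, M. and Rodan, D. (2026). Bounding causal effects for ordinal outcomes under positive dependence. arXiv:2606.15754.

Rüschendorf, L. (1982). Random variables with maximum sums. *Adv. Appl. Probab.* 14, 623–632.

Zhang, Z. and Richardson, T. S. (2024). Bounds on the distribution of a sum of two random variables: Revisiting a problem of Kolmogorov with application to individual treatment effects. arXiv:2405.08806.

## Appendix A. Proofs of Lemmas, Propositions and Corollaries

### A.1. Two lemmas

Let $Q_z(u)=\inf\{y:F_z(y)\ge u\}$, and let $U$ be uniform on $(0,1)$. For $s\in[0,1]$, the *rotation by $s$* is the coupling
$$Y_1=Q_1(U),\qquad Y_0=Q_0\{(U-s)\bmod1\}.$$
Couplings of this kind attain the one-point bounds in Rüschendorf (1982) and Frank et al. (1987). We need to count their ties for every $s$.

**Lemma 1.** Consider the rotation by $s$.

(a) If $s\ge\zeta_L$, then $Y_1\ge Y_0$ on $\{U>s\}$, and $\mathrm{pr}(U>s,Y_1=Y_0)\le\Phi(s)$.

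(b) If $1-s\ge\eta_L$, then $Y_1\le Y_0$ on $\{U<s\}$, and $\mathrm{pr}(U<s,Y_1=Y_0)\le\Psi(1-s)$.

*Proof.* Let $u>s$ and $y=Q_1(u)$. Then $F_0(y)\ge F_1(y)-s\ge u-s$, so $Q_0(u-s)\le y$. If equality holds, then
$$F_0(y-)+s\le u\le F_1(y).$$
For each of the countably many atoms $y$ of $\mu_1$ or $\mu_0$, this confines $u$ to a set of length $\{d(y)-s\}_+$. If $y$ is an atom of neither law, it gives $F_1(y)-F_0(y)\ge s$, hence equality. The values of $u$ leading to such $y$ have measure at most $\mu_1^c\{F_1-F_0=s\}$. This proves (a). Interchanging the arms turns the rotation by $s$ into the rotation by $1-s$, which gives (b). ∎

The second lemma is a level-set form of Kantorovich duality. Duality was used for related bounds by Rüschendorf (1982) and Kim (2014).

**Lemma 2.** Let $c:\mathbb R^2\to[0,\lambda]$ be Borel. For Borel functions $f,g:\mathbb R\to[0,\lambda]$ with $f(x)-g(y)\le c(x,y)$ everywhere, put
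$$A_r=\{f>r\},\qquad B_r=\{g\le r\},\qquad h(r)=\mu_1(A_r)+\mu_0(B_r)-1.$$
The infimum of $E\,c(Y_1,Y_0)$ over couplings equals the supremum of $\int_0^\lambda h(r)\,dr$ over such $f,g$. Moreover, $c>r'-r$ on $A_{r'}\times B_r$.

*Proof.* For a bounded Borel cost, the infimum equals the supremum of $\int f\,d\mu_1-\int g\,d\mu_0$ over integrable Borel $f,g$ with $f(x)-g(y)\le c(x,y)$ everywhere (Kellerer 1984; see also Beiglböck and Schachermayer 2011). For such a pair, $\sup f-\inf g\le\lambda$. Add a constant to both functions so that $\inf g=0$; then $f\le\lambda$. Replacing $f$ by $\max(f,0)$ and $g$ by $\min(g,\lambda)$ preserves the constraint and does not lower the objective. The objective then equals $\int_0^\lambda h$. The last assertion follows from the constraint. ∎

### A.2. Proof of Propositions 1 and 2

Proposition 1 is a special case of Proposition 2, so we prove the latter.

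*Necessity.* For every coupling and every $y$,
$$F_1(y)-F_0(y)=\mathrm{pr}(Y_1\le y<Y_0)-\mathrm{pr}(Y_0\le y<Y_1)\le\zeta,\tag{7}$$
$$d(y)\le\mathrm{pr}(Y_1\le y\le Y_0)\le\zeta+\mathrm{pr}(Y_1=Y_0=y).$$
Hence $\zeta\ge\zeta_L$, and the ties at atoms of $\mu_1$ have probability at least $\sum_y\{d(y)-\zeta\}_+$.

Let $\Gamma=\{F_1-F_0=\zeta\}$, and let $\Gamma_0$ be a countable dense subset of $\Gamma$. Equality in (7) shows that, almost surely, two statements hold for all $y\in\Gamma_0$: the event $Y_0\le y<Y_1$ does not occur, and $Y_1<Y_0$ implies $Y_1\le y$.

All but countably many $x\in\Gamma$ are limits of strictly increasing sequences in $\Gamma_0$. If $Y_1$ equals such an $x$, the first statement excludes $Y_0<x$ and the second excludes $Y_0>x$. The ties at non-atoms of $\mu_1$ therefore have probability at least $\mu_1^c(\Gamma)$. Thus $\theta\ge\Phi(\zeta)$.

By symmetry, $\eta\ge\eta_L$ and $\theta\ge\Psi(\eta)$. Finally, $\mathrm{pr}(Y_1\ne Y_0)\ge V$ is the coupling inequality.

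*Sufficiency.* Let $(\eta,\zeta)$ satisfy (4), so that $\theta\ge0$. We construct three attainable points whose convex hull contains it.

(1) We first show that $\Psi(1-\zeta)=0$. If $\theta=0$, this is the last inequality in (4). If $\theta>0$, then $1-\zeta>\eta_L$, so the atomless term vanishes. Also $e(y)-\eta\le\Psi(\eta)\le\theta$, so $e(y)\le1-\zeta$ for every $y$, and the sum vanishes too.

Apply Lemma 1 with $s=\zeta$. Almost every unit with $U<\zeta$ is harmed, and no unit with $U>\zeta$ is harmed. The benefit probability is at least $1-\zeta-\Phi(\zeta)\ge\eta$. Hence $(\eta+t_1,\zeta)\in\mathcal S$ for some $t_1\ge0$.

(2) By symmetry, $(\eta,\zeta+t_2)\in\mathcal S$ for some $t_2\ge0$.

(3) Place the common part $\mu_1\wedge\mu_0$, of mass $1-V$, on the diagonal. The two remainders have mass $V$ and are mutually singular, so any coupling of them is free of ties. Their distribution functions still differ by $F_1-F_0$. If $V>0$, normalize them and rotate by $\zeta_L/V$. By Lemma 1(a) and necessity, the resulting harm probability is exactly $\zeta_L$.

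Thus $(V-\zeta_L,\zeta_L)\in\mathcal S$, and likewise $(\eta_L,V-\eta_L)\in\mathcal S$. Both statements are trivial if $V=0$. The segment joining these points contains the point with first coordinate $\max(\eta_L,V-\zeta)$. By (4), this point equals $(\eta-t_3,\zeta-t_4)$ for some $t_3,t_4\ge0$.

If $t_1=0$ or $t_2=0$, we are done. Otherwise, mixing the three couplings with weights proportional to $t_3/t_1$, $t_4/t_2$ and $1$ gives $(\eta,\zeta)$. ∎

### A.3. Proof of Proposition 3

*Necessity.* The quadrant $W(x,y)=(-\infty,x]\times[y,\infty)$ has probability at least $d(x,y)$. It lies in $\mathcal H$ if $(x,y)\in\mathcal H$, which gives $\zeta\ge\zeta_L^*$.

For a list admissible in $\Phi^*$, each $W(x_k,y_k)$ avoids $\mathcal B$, and any two of these quadrants meet only inside $\mathcal H$. The sets $W(x_k,y_k)\setminus\mathcal H$ are therefore disjoint subsets of $\mathcal N$, with probabilities at least $d(x_k,y_k)-\zeta$. Hence $\theta\ge\Phi^*(\zeta)$.

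The inequalities involving $\eta_L^*$ and $\Psi^*$ follow by symmetry. If $A\times B$ avoids $\mathcal N$, then $\eta+\zeta\ge\mu_1(A)+\mu_0(B)-1$, so $\eta+\zeta\ge V^*$. The set (5) is closed, because $\Phi^*$ and $\Psi^*$ are suprema of affine functions.

*Sufficiency.* Fix $(\eta^\circ,\zeta^\circ)$ satisfying (5), and let $\theta^\circ=1-\eta^\circ-\zeta^\circ\ge0$. Since $\mathcal S^*$ is convex, it suffices to show that for all $w_1,w_2$,
$$\sup_{\mathcal S^*}(w_1\eta+w_2\zeta)\ge w_1\eta^\circ+w_2\zeta^\circ.\tag{8}$$
Up to interchanging the arms, there are three cases.

**Case 1: $w_1>0>w_2$.** With $\lambda=1-w_2/w_1>1$, inequality (8) says that $\inf(\theta+\lambda\zeta)\le\theta^\circ+\lambda\zeta^\circ$. Apply Lemma 2 with $c=0,1,\lambda$ on $\mathcal B,\mathcal N,\mathcal H$, respectively. Then $A_r\times B_r$ avoids $\mathcal B$, and $A_{r'}\times B_r\subset\mathcal H$ whenever $r'\ge r+1$.

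Fix $t\in[0,1)$. Let $r_1>r_2>\cdots$ be the finitely many $r\in(t+\mathbb Z)\cap[0,\lambda)$ with $h(r)>\zeta^\circ$. For these values, $A_r$ and $B_r$ are nonempty. Given $\varepsilon>0$, choose $x_k\in A_{r_k}$ near the top of that set and $y_k\in B_{r_k}$ near its bottom, so that $d(x_k,y_k)\ge h(r_k)-\varepsilon$. This list is admissible in $\Phi^*$. Letting $\varepsilon\to0$ gives
$$\sum_{r\in(t+\mathbb Z)\cap[0,\lambda)}\{h(r)-\zeta^\circ\}_+\le\Phi^*(\zeta^\circ)\le\theta^\circ .$$
Integrating over $t$ yields $\int_0^\lambda h\le\lambda\zeta^\circ+\theta^\circ$, as required.

**Case 2: $w_2\le w_1\le0$.** We claim that
$$\inf_{\mathcal S^*}(\eta+2\zeta)\le V^*+\zeta_L^*.\tag{9}$$
Every coupling has $\eta+\zeta\ge V^*$ and $\zeta\ge\zeta_L^*$. So (9) provides a single sequence of couplings along which $\eta+\zeta\to V^*$ and $\zeta\to\zeta_L^*$. Because $-(w_1\eta+w_2\zeta)$ is a nonnegative combination of $\eta+\zeta$ and $\zeta$, this proves (8).

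To prove (9), apply Lemma 2 with $c=1,0,2$ on $\mathcal B,\mathcal N,\mathcal H$, respectively. It is enough to show that $h(r)+h(r+1)\le V^*+\zeta_L^*$ for $0\le r<1$. We have $A_{r+1}\subset A_r$ and $B_r\subset B_{r+1}$. The rectangles $A_r\times B_r$ and $A_{r+1}\times B_{r+1}$ avoid $\mathcal N$, and $A_{r+1}\times B_r\subset\mathcal H$. Define
$$C=\{x:x\le x'\text{ for some }x'\in A_{r+1}\},\qquad C'=\{y:(x',y)\in\mathcal H\text{ for all }x'\in A_{r+1}\},$$
$$A=A_{r+1}\cup(A_r\setminus C),\qquad B=B_r\cup(B_{r+1}\setminus C').$$
Each of $C$ and $C'$ is a half-line, the whole line or empty, and $C\times C'\subset\mathcal H$. Hence $\mu_1(C)+\mu_0(C')-1\le\zeta_L^*$.

Next, $A\times B$ avoids $\mathcal N$. Only pairs with $x\in A_r\setminus C$ and $y\in B_{r+1}\setminus C'$ need checking. For such $y$, there is an $x'\in A_{r+1}$ with $(x',y)\notin\mathcal H$. Since also $(x',y)\notin\mathcal N$, this point is in $\mathcal B$. As $x>x'$, so is $(x,y)$. Hence $\mu_1(A)+\mu_0(B)-1\le V^*$.

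Finally, $A_{r+1}\subset C$ and $B_r\subset C'$ imply
$$1_{A_r}+1_{A_{r+1}}\le1_C+1_A,\qquad 1_{B_r}+1_{B_{r+1}}\le1_{C'}+1_B .$$
Integrating these inequalities gives $h(r)+h(r+1)\le\zeta_L^*+V^*$.

**Case 3: $w_1,w_2\ge0$.** Lists of length one in (5) show that $d(x,y)\le1-\eta^\circ$ outside $\mathcal B$, and $e(x,y)\le1-\zeta^\circ$ outside $\mathcal H$. Let $\eta'=(1-\varepsilon)\eta^\circ$ and $\zeta'=(1-\varepsilon)\zeta^\circ$, with $0<\varepsilon<1$.

For $0<u<\eta'$, pair $x=Q_1(1-\eta'+u)$ with $y=Q_0(u)$. Then $d(x,y)\ge1-\eta'>1-\eta^\circ$, so $(x,y)\in\mathcal B$. For $0<u<\zeta'$, pair $Q_1(u)$ with $Q_0(1-\zeta'+u)$. These pairs lie in $\mathcal H$ for the same reason.

The two constructions use disjoint quantile ranges, because $\eta'+\zeta'\le1$. Couple the remaining mass arbitrarily. This gives $\eta\ge\eta'$ and $\zeta\ge\zeta'$, and (8) follows as $\varepsilon\to0$.

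For finite supports, $\mathcal S^*$ is a linear image of a compact polytope and is therefore closed. ∎

### A.4. Proofs of the corollaries

*Proof of Corollary 1.* Put $\lambda=1+\omega$, so that $1-(\eta-\omega\zeta)=\theta+\lambda\zeta$. By (1), this is at least $T_\lambda(\boldsymbol d,\zeta_L)$. Conversely, by Lemma 1(a), the rotation by any $s\in[\zeta_L,1]$ has
$$\zeta\le s,\qquad\theta+\zeta\le s+\Phi(s).\tag{10}$$
Hence $\theta+\lambda\zeta\le\lambda s+\Phi(s)$. Taking the minimizer in (2), which lies in $[\zeta_L,1]$, proves the first assertion.

By (1), $\eta/\zeta\le\{1-\zeta-\Phi(\zeta)\}/\zeta$. The right side is monotone on each interval where $\Phi$ is affine, and it decreases on the last such interval. Its maximum is thus attained at one of the listed points $s$. By (10), the rotation by that $s$ achieves it. ∎

*Proof of Corollary 2.* The fourth inequality in (1) is equivalent to $\theta+m\zeta\ge d_{(1)}+\cdots+d_{(m)}$ for $m=0,\ldots,J$, and similarly for the fifth. So each conditional identified set is an intersection of half-planes whose normals come from the fixed list in the corollary.

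The constants in the corollary, before averaging, are the exact extrema in these directions. For $\eta_L$, $\zeta_L$, $V$ and $T_m$, this was shown above. The inequality $\theta\ge\theta_L$ is Fréchet's. To attain it, rotate by $s=d_i=\max_jd_j$, noting that $s\ge\zeta_L$ and $1-s\ge\eta_L$. Then $\Phi(s)=0$. Since $d_i+e_j\le1$ for $j\ne i$, we also have $\Psi(1-s)=(d_i+e_i-1)_+\le\theta_L$, and Lemma 1 gives $\theta\le\theta_L$.

Order the normals by angle; consecutive angles differ by less than $\pi$. Any two consecutive supporting lines meet at a point of the polygon. Indeed, a constraint cutting off that point would have its normal strictly between the two. These corner points are linear functions of the constants.

For each corner, choose an attaining coupling measurably in $\boldsymbol X$, for instance the first feasible basic solution of the linear system that defines it. Averaging over $\boldsymbol X$ attains the corresponding corner of the polygon in the corollary. That polygon is the convex hull of its corners, which proves sufficiency. Necessity follows by averaging the conditional inequalities. ∎

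### A.5. Proof of Proposition 4

**Step 1: reduction to two couplings.** We use the usual decomposition into compliance types; see, for example, Kitagawa (2021). Let $\alpha_j$ be the probability of being an always-taker with $Y_1=j$. Let $\nu_j$ be the probability of being a never-taker with $Y_0=j$. The compliers ($z=1$) and the defiers ($z=0$) then have unnormalized marginals
$$p^z=a^z-\alpha\ \text{ for }Y_1,\qquad q^z=b^{1-z}-\nu\ \text{ for }Y_0 .$$
Thus
$$0\le\alpha\le a,\qquad0\le\nu\le b,\qquad|\alpha|-|\nu|=\kappa.\tag{11}$$
Conversely, take any $(\alpha,\nu)$ satisfying (11), any couplings of $p^z$ with $q^z$, and any values for the unobserved outcomes of always-takers and never-takers. These choices define a compatible population.

For both objectives, it is optimal to give always-takers $Y_0=0$ and never-takers $Y_1=J-1$. None of these units is then harmed, and mass $\alpha_0+\nu_{J-1}$ of them is tied. Define
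$$\hat d_j^z=\sum_{k\le j}p_k^z-\sum_{k<j}q_k^z=\sum_{k\ge j}q_k^z-\sum_{k>j}p_k^z,\qquad \hat\ell^z=\max_{j\le J-2}\Big\{\sum_{k\le j}(p_k^z-q_k^z)\Big\}_+ .$$
Proposition 1 and Corollary 1 scale with the total mass. For fixed $(\alpha,\nu)$, they give
$$\min\zeta=\hat\ell^0+\hat\ell^1,\qquad\min(\theta+\lambda\zeta)=\alpha_0+\nu_{J-1}+\sum_zT_\lambda(\hat{\boldsymbol d}^z,\hat\ell^z).\tag{12}$$

**Step 2: lower bounds in (a) and (b).** Put $u=a_0-\alpha_0$ and $v=b_{J-1}-\nu_{J-1}$. Since $\kappa\le|\alpha|\le|a|-u$ and $-\kappa\le|\nu|\le|b|-v$, the point $(u,v)$ lies in the stated rectangle.

The two expressions for $\hat d_j^z$ are at least $L_j^z+u$ and $R_j^z+v$, respectively. Likewise, for $j\le J-2$, the quantity $\sum_{k\le j}(p_k^z-q_k^z)=\sum_{k>j}(q_k^z-p_k^z)$ is at least $\tilde L_j^z+u$ and at least $\tilde R_j^z+v$. Hence
$$\hat d_j^z\ge d_j^z(u,v),\qquad\hat\ell^z\ge\ell^z(u,v)\ge\ell^z.$$
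As $T_\lambda$ is nondecreasing in its arguments, (12) gives both lower bounds.

**Step 3: attainment in (a) and (b).** Fix $(u,v)$ in the rectangle. Let $a'$ be $a$ with $a_0$ reduced by $u$, and let $b'$ be $b$ with $b_{J-1}$ reduced by $v$. Start from $\alpha=0$ and $\nu=b'$. Go through the list
$$\alpha_0,\ \nu_0,\ \alpha_1,\ \nu_1,\ \ldots,\ \alpha_{J-1},\ \nu_{J-1}$$
in order, continuously raising each $\alpha_j$ to $a'_j$ and lowering each $\nu_j$ to $0$. During this process, $|\alpha|-|\nu|$ increases from $-|b'|$ to $|a'|$. This range contains $\kappa$, and we stop on reaching it. Then (11) holds.

Cut the list between any two consecutive entries. Either every entry before the cut has reached its final value, or every entry after it still has its initial value. Cutting after $\alpha_j$ shows that $\hat d_j^z$ equals $L_j^z+u$ or $R_j^z+v$. Cutting after $\nu_j$, for $j\le J-2$, shows that $\sum_{k\le j}(p_k^z-q_k^z)$ equals $\tilde L_j^z+u$ or $\tilde R_j^z+v$.

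Therefore $\hat d_j^z\le d_j^z(u,v)$ and $\hat\ell^z\le\ell^z(u,v)$, simultaneously for all $j$ and both $z$. Also $\alpha_0\le a_0-u$ and $\nu_{J-1}\le b_{J-1}-v$. By (12), this proves (b), and the choice $u=v=0$ proves (a).

**Step 4: lower bound in (c).** Write $T=\sum_zT_m(\boldsymbol d^z,\ell^z)$. By (3), $T_m(\boldsymbol d,\ell)$ is the sum of the $m$ largest entries in the list consisting of the $d_j$ and $m$ copies of $\ell$. For $(\boldsymbol d^z,\ell^z)$, the $m$th largest entry is $\rho^z$.

Since $L_0^z\ge0$, $L_j^z\ge\tilde L_j^z$ and $R_{j+1}^z\ge\tilde R_j^z$, we have
$$\max_jd_j^z(u,v)\ge\ell^z(u,v).\tag{13}$$
So the $m$ largest entries can always be chosen to include some $d_j^z(u,v)$. Increasing both $u$ and $v$ by $\varepsilon$ thus raises each of the two $T_m$ terms by at least $\varepsilon$, and does not lower $K_m$. It follows that $K_m$ attains its minimum over the rectangle on one of the axes.

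Suppose that $u>u^*$, and let $(z,j)$ attain the minimum defining $u^*$. Then
$$d_j^z(u,0)\ge\max(d_j^z,\rho^z)+u-u^*.$$
If $d_j^z$ was among the $m$ largest entries, it has grown by at least $u-u^*$. If not, it can replace the entry $\rho^z$, with a gain of at least $u-u^*$. No entry has decreased. Hence, for every $u\in[0,a_0]$,
$$K_m(u,0)\ge a_0-u+b_{J-1}+T+(u-u^*)_+\ge T+(a_0-u^*)_++b_{J-1}.$$
Similarly, $K_m(0,v)\ge T+a_0+(b_{J-1}-v^*)_+$. Both bounds are at least the right side of (6).

**Step 5: attainment in (c).** Take either $z$, and an index $j$ maximizing $d_j^z$. By (13), $d_j^z\ge\rho^z$. Since $d_j^z$ equals $L_j^z$ or $R_j^z$, one of $u^*$ and $v^*$ is zero. Interchanging the treatment labels and reversing the categories preserves $(\eta,\zeta)$, and exchanges the roles of $(a,L,u)$ and $(b,R,v)$. We may therefore assume that $v^*=0$. Put $u=\min(a_0,u^*)$.

Direct calculation gives
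$$R_j^z-L_j^z=\sum_{k\le j}a_k-\sum_{k\ge j}b_k-\kappa\le|a|-\kappa .$$
By (11), $|a|-\kappa\ge0$. At the maximizing index we obtain $u^*\le d_j^z-L_j^z\le|a|-\kappa$. So $(u,0)$ lies in the rectangle.

By the definition of $u^*$, we have $L_j^z+u\le\max(d_j^z,\rho^z)$ for all $j$ and $z$. Hence $d_j^z(u,0)\le\max(d_j^z,\rho^z)$.

We claim that also $\ell^z(u,0)\le\rho^z$. This is clear if $u=0$. Let $u>0$ and $j\le J-2$. If $L_j^z+u\le\rho^z$, then $\tilde L_j^z+u\le\rho^z$. Otherwise $L_j^z+u\le d_j^z$, which forces $d_j^z=R_j^z$. In that case,
$$\tilde L_j^z+u\le R_j^z-b_j^{1-z}=\tilde R_j^z-b_j\le\ell^z\le\rho^z .$$
The other terms in $\ell^z(u,0)$ are at most $\ell^z$, so the claim holds.

We may now take $s=\rho^z$ in (2), which gives
$$T_m\{\boldsymbol d^z(u,0),\ell^z(u,0)\}\le m\rho^z+\sum_j(d_j^z-\rho^z)_+=T_m(\boldsymbol d^z,\ell^z).$$
Thus $K_m(u,0)\le T+(a_0-u^*)_++b_{J-1}$. Because $v^*=0$, this is the right side of (6). ∎
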